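\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\menge}[2]{\big\{{#1} \mid {#2}\big\}}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily First-order monotone mean field games\\ without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The monotonicity condition of Lasry and Lions is the basic structural
hypothesis for mean field games with local coupling. For time-dependent
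first-order games, weak solutions that satisfy both equations have been
constructed under matching upper and lower growth bounds on the Hamiltonian.
Gomes and \"U\c{c}er recently left open the case of Hamiltonians with only
weak growth.

We settle this case. Every monotone Hamiltonian that is locally bounded and
coercive admits a weak solution, in every dimension. No growth rate is
prescribed, the Hamiltonian need not be separable, and it may be merely
measurable in time and space. The proof identifies the limit of a
regularization by means of the Fitzpatrick function. For strictly monotone
Hamiltonians, we prove that the density is unique under a comparability
condition that does not restrict growth. This condition cannot be dropped: we
exhibit a one-dimensional game with quadratic Hamiltonian and continuous,
strictly increasing coupling that has two weak solutions with different
densities.
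\end{abstract}

\section{Introduction}

The following data are fixed once and for all:
\begin{center}
$Q=\left]0,T\right[\times\TT^d$, a probability density $m_0\in L^\infty(\TT^d)$,
and a Lipschitz function $g\colon\TT^d\to\RR$.
\end{center}
Here $T>0$ and $\TT^d=\RR^d/\mathbb Z^d$. Points of $Q$ are written $z=(t,x)$,
the gradient in $x$ is $D$, and $\nabla=(\partial_t,D)$.

A deterministic \emph{mean field game} with local coupling \cite{HMC,LL} is
described by the system
\begin{equation}\label{e:mfg}
\begin{cases}
-\partial_t u+H(z,m,Du)=0,\\
\partial_t m-\dive\big(mH_p(z,m,Du)\big)=0,\\
m(0,\cdot)=m_0,\quad u(T,\cdot)=g,
\end{cases}
\end{equation}
for the value function $u$ and the density $m$ of the players. We consider the
following Hamiltonians.

\begin{definition}
Let $H\colon Q\times\left]0,+\infty\right[\times\RR^d\to\RR$ be measurable in
$z$, with $H$ and its $p$-gradient $H_p$ continuous in $(m,p)$. Then $H$ is
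\emph{admissible} if the following hold.
\begin{itemize}
\item[(H1)] For all $z$, $(m,p)$, and $(m',p')$,
\[
(m-m')\big(H(z,m',p')-H(z,m,p)\big)
+\big(mH_p(z,m,p)-m'H_p(z,m',p')\big)\cdot(p-p')\geq 0.
\]
\item[(H2)] For all $m>0$ and $R>0$, $H(\cdot,m,\cdot)$ is bounded on
$Q\times\{|p|\leq R\}$.
\item[(H3)] For every $m>0$, $\inf_z H(z,m,p)/|p|\to+\infty$ as $|p|\to+\infty$.
\item[(H4)] $H(z,m,0)\leq 0$, and $\sup_z H(z,m,0)\to-\infty$ as $m\to+\infty$.
\end{itemize}
If equality in (H1) forces $(m,p)=(m',p')$, then $H$ is \emph{strictly monotone}.
\end{definition}

Condition (H1) is Lasry--Lions monotonicity. Taking $m=m'$, and then $p=p'$,
shows that $H$ is convex in $p$ and nonincreasing in $m$. Any upper bound $K$
for $H(z,m,0)$ can be reduced to $0$ by adding $K(T-t)$ to $u$. No rate is
imposed in (H2)--(H4), and $H$ may be singular at $m=0$.

\begin{example}
Let $r,q,\beta$ be bounded measurable functions on $Q$ with $\inf r>1$,
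$\inf q>0$, and $\beta\geq0$. Then
\[
|p|^{r(z)}-m^{q(z)}
\qquad\text{and}\qquad
\frac{|p|^2}{2(1+m)}+\beta(z)\big(e^{|p|^2}-1\big)-\log(1+m)
\]
are admissible. Indeed, (H1) is stable under sums, and it holds for convex
functions of $p$, for nonincreasing functions of $m$, and for
$|p|^2/(2(1+m))$ (see \cite[Section~1]{AP}).
\end{example}

It is convenient to view \eqref{e:mfg} as a monotone inclusion in space-time.
We denote vectors in $\RR\times\RR^d$ by $X=(m,w)$ and $Y=(a,b)$, and we set
\begin{equation}\label{e:G0}
\Gamma_0(z)=\menge{\big((m,-mH_p(z,m,p)),\,(-H(z,m,p),-p)\big)}{m>0,\ p\in\RR^d}.
\end{equation}
Then (H1) says that $\Gamma_0(z)$ is \emph{monotone}, i.e.,
$(X-X')\cdot(Y-Y')\geq0$ for any two of its points. System \eqref{e:mfg} asks
for a divergence-free field $X$ with $(X,-\nabla u)\in\Gamma_0(z)$. To account
for empty regions, we use the function introduced in \cite{Fitz}.

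\begin{definition}
The \emph{Fitzpatrick function} of $\Gamma_0(z)$ is
\begin{equation}\label{e:F}
F_z\colon (X,Y)\mapsto\sup_{(X',Y')\in\Gamma_0(z)} X\cdot Y'+X'\cdot Y-X'\cdot Y',
\end{equation}
and we set $\Gamma(z)=\menge{(X,Y)}{m\geq0\text{ and }F_z(X,Y)\leq X\cdot Y}$.
\end{definition}

Thus a point with $m\geq 0$ lies in $\Gamma(z)$ exactly when
$(X-X')\cdot(Y-Y')\geq0$ for all $(X',Y')\in\Gamma_0(z)$.

\begin{definition}\label{d:sol}
Let $u\in BV(Q)$, let $X=(m,w)\in L^1(Q;\RR^{1+d})$, and let $Y=(a,b)$ be the
density of the absolutely continuous part of $-\nabla u$. Then $(u,X)$ is a
\emph{weak solution} of \eqref{e:mfg} if the following hold.
\begin{itemize}
\item[(S1)] $Du\in L^1$, the singular part of $\partial_tu$ is nonnegative, and
$u(T,\cdot)\leq g$ in the sense of traces.
\item[(S2)] $(X(z),Y(z))\in\Gamma(z)$ for almost every $z$.
\item[(S3)] $-\int_Q X\cdot\nabla\phi=\int_{\TT^d}m_0\,\phi(0,\cdot)$ for every
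Lipschitz function $\phi$ with $\phi(T,\cdot)=0$.
\item[(S4)] $\int_Q X\cdot Y+\int_Q w\cdot Dg\leq\int_{\TT^d}m_0\,(u(0,\cdot)-g)$.
\end{itemize}
\end{definition}

By Proposition~\ref{p:Gamma} below, (S2) gives $a+H(z,m,Du)=0$ and
$w=-mH_p(z,m,Du)$ almost everywhere on $\{m>0\}$. On $\{m=0\}$ it gives the
usual inequality $a+H(z,0+,Du)\leq0$. Condition (S4) is the energy identity of
\cite{CG,CGPT}, written as an inequality. It becomes an equality in the setting
of our uniqueness theorem.

We now recall what is known. In the separable case, \eqref{e:mfg} is the
optimality system of a convex problem.

\begin{fact}[Cardaliaguet--Graber--Porretta--Tonon]\label{f:CG}
{\rm (See \cite{CGPT}, and also \cite{Card,CG}.)}
Let $H=h(x,p)-f(x,m)$, where $h$, $h_p$, and $f$ are continuous, $h$ is convex
in $p$, and $f$ is strictly increasing in $m$. Suppose that $h$ grows like
$|p|^r$ and $f$ like $m^{q-1}$, both from above and from below, where $r,q>1$.
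If $g\in C^2$ and $0<m_0\in C^1$, then \eqref{e:mfg} has a weak solution in the
sense of \cite{CGPT}, and its density is unique.
\end{fact}

Nonseparable Hamiltonians generally have no such variational structure.
Classical solutions exist for smooth data under hypotheses that keep $m$
positive \cite{Mun}, and the parabolic problem is treated in \cite{AP}.
Ferreira, Gomes, and Tada \cite{FGT} used monotone operators to solve a
Minty-type variational inequality associated with the system. This is weaker
than solving the two equations. The same limitation appears in the stationary
theory when upper growth bounds are removed.

\begin{fact}[Ferreira--Gomes--\"U\c{c}er]\label{f:FGU}
{\rm (See \cite{FGU}.)}
Let $H$ be independent of $t$ and satisfy {\rm(H1)}. Suppose that $H$ has
\emph{weak growth}: $|H_p|$ is bounded by a continuous function of $(m,p)$, and
\[
H(x,m,0)\leq C-m^\beta/C,\qquad H(x,m,p)\geq |p|^\alpha/C-C(m^\beta+1)
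\]
for some $C>0$, $\alpha>1$, and $\beta>0$. Then the Minty variational inequality
of the discounted stationary game has a solution.
\end{fact}

The work closest to ours is that of Gomes and \"U\c{c}er \cite{GU}. They treat
the time-dependent system for nonseparable Hamiltonians of power growth, using
a $p$-Laplacian regularization and compactness in $BV$. They point out that the
weak growth class of Fact~\ref{f:FGU} remains to be treated in the
time-dependent case.

This leads to two questions. Do monotonicity and coercivity alone produce a
solution of \eqref{e:mfg}? Does strict monotonicity alone make its density
unique?

The answer to the first question is affirmative: every admissible Hamiltonian
has a weak solution (Theorem~\ref{t:exist}). After the normalization above,
this covers the whole weak growth class, and it yields the equations themselves
rather than a variational inequality. The result also goes beyond
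Fact~\ref{f:CG} for separable Hamiltonians.

The answer to the second question is negative. The density is unique if the
sets $\Gamma(t,x)$ at nearby points are comparable (Theorem~\ref{t:unique}),
and this allows for arbitrary growth. Without comparability, uniqueness fails
for a Hamiltonian of the form $\frac12p^2-m-\kappa c(t,x)m^{11}$ with $c\geq0$
Lipschitz (Theorem~\ref{t:two}).

Several of our tools are borrowed. Convex representations of monotone operators
were applied to differential equations by Ghoussoub \cite{Gh} and Visintin
\cite{Vis}. Our regularization of $\Gamma(z)$ is that of Bul\'{\i}\v{c}ek,
M\'alek, and Maringov\'a \cite{BMM}; see also \cite{FMT}. Testing with
truncations goes back to Landes \cite{Lan} and Boccardo and Murat \cite{BM}.
The mollification in the uniqueness proof follows \cite{CG,CGPT}, and the
counterexample adapts Zhikov's construction for the Lavrentiev phenomenon
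\cite{Zh} (see also \cite{ELM}).

Section~\ref{s:aux} collects properties of $\Gamma(z)$ and solves a regularized
problem. Existence is proved in Section~\ref{s:exist} and uniqueness in
Section~\ref{s:unique}. Section~\ref{s:two} contains the counterexample.

We write $a_+=\max\{a,0\}$, and $\hat v=v/|v|$ with $\hat 0=0$. Vectors $X$ and
$Y$ pass their primes and indices to their components. Integrals without a
domain are taken over $Q$, and $u(t)$ stands for $u(t,\cdot)$.

\section{Auxiliary Results}\label{s:aux}

In this section and the next two, $H$ is admissible.

\begin{fact}[Minty]\label{f:Minty} {\rm (See \cite{Minty}.)}
Let $\Gamma\subseteq\RR^k\times\RR^k$ be maximal monotone and let $\lambda>0$.
Then $(X,Y)\mapsto Y+\lambda X$ is a bijection from $\Gamma$ onto $\RR^k$.
\end{fact}

\begin{fact}\label{f:BV} {\rm (See \cite[Chapter~3]{AFP} and \cite[Chapters~5--6]{EG}.)}
\begin{enumerate}
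\item Every bounded sequence in $W^{1,1}(Q)$ has a subsequence that converges
in $L^1$ to a function in $BV(Q)$.
\item If $u\in BV(Q)$, then $u\in L^\infty(0,T;L^1(\TT^d))$. The traces $u(0)$
and $u(T)$ are the $L^1$ limits, as $s\downarrow0$, of the time averages of $u$
over $\left]0,s\right[$ and $\left]T-s,T\right[$.
\item If $u\in BV(Q)$, then there are Lipschitz functions $\varphi_j$ such that
the sets $\{u=\varphi_j\}$ cover almost all of $Q$. The density of the
absolutely continuous part of $\nabla u$ equals $\nabla\varphi_j$ almost
everywhere on $\{u=\varphi_j\}$.
\end{enumerate}
\end{fact}

The next result shows that $F_z$ represents a maximal monotone extension of
$\Gamma_0(z)$. The midpoint argument in its proof is standard; see
\cite{BS,Pen}.

\begin{proposition}\label{p:Gamma}
Let $z\in Q$. Then the following hold.
\begin{enumerate}
\item The points of $\Gamma(z)$ with $m>0$ are exactly those of $\Gamma_0(z)$.
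\item $F_z(X,Y)\geq X\cdot Y$ whenever $m\geq0$.
\item $\Gamma(z)$ is maximal monotone and contains $(0,0)$. In particular,
$X\cdot Y\geq0$ on $\Gamma(z)$.
\item Let $(X,Y)\in\Gamma(z)$ with $m=0$. Then $a+H(z,m',-b)\leq0$ for every
$m'>0$. If $m'H(z,m',\cdot)\to0$ pointwise as $m'\downarrow0$, then $w=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(X,Y)\in\Gamma(z)$ and set $p=-b$. By definition, for all $m'>0$ and $p'$,
\begin{equation}\label{e:rel}
(m-m')\big(a+H(z,m',p')\big)+\big(w+m'H_p(z,m',p')\big)\cdot(p'-p)\geq0.
\end{equation}

(i): By (H1), $\Gamma_0(z)\subseteq\Gamma(z)$. Conversely, suppose that $m>0$.
Take $(m',p')=(m,p)+s(\mu,\pi)$ in \eqref{e:rel}, divide by $s$, and let
$s\downarrow0$. Since $(\mu,\pi)$ is arbitrary, $a=-H(z,m,p)$ and
$w=-mH_p(z,m,p)$.

(iv): Take $p'=p$ in \eqref{e:rel} for the first statement. If the convex
functions $m'H(z,m',\cdot)$ tend to $0$, then so do their gradients. Hence
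$w\cdot(p'-p)\geq0$ for every $p'$, and $w=0$.

(ii): By (H1), $F_z(X,Y)=X\cdot Y$ on $\Gamma_0(z)$. In view of (i), the strict
inequality $F_z(X,Y)<X\cdot Y$ is therefore impossible when $m>0$. If $m=0$,
join $(X,Y)$ to some $(X',Y')\in\Gamma_0(z)$ by the segment
$(X_s,Y_s)=(1-s)(X,Y)+s(X',Y')$. Convexity gives
\[
X_s\cdot Y_s\leq F_z(X_s,Y_s)\leq(1-s)F_z(X,Y)+sX'\cdot Y'\qquad(0<s<1),
\]
and we let $s\downarrow0$.

(iii): Let $(X,Y)$ and $(X',Y')$ belong to $\Gamma(z)$. By (ii) and convexity at
their midpoint,
$\frac14(X+X')\cdot(Y+Y')\leq\frac12(X\cdot Y+X'\cdot Y')$. This is
$(X-X')\cdot(Y-Y')\geq0$, so $\Gamma(z)$ is monotone.

On $\Gamma_0(z)$, convexity of $H$ in $p$ and (H4) give
\begin{equation}\label{e:ell}
X\cdot Y=m\big(p\cdot H_p(z,m,p)-H(z,m,p)\big)\geq-mH(z,m,0)\geq0.
\end{equation}
It follows that $(0,(a',0))\in\Gamma(z)$ for every $a'\leq0$. Now suppose that
$\Gamma(z)\cup\{(X,Y)\}$ is monotone. Then $X\cdot Y-ma'\geq0$ for all
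$a'\leq0$, so $m\geq0$. Since $\Gamma_0(z)\subseteq\Gamma(z)$, we conclude that
$(X,Y)\in\Gamma(z)$.
\end{proof}

The following estimate takes the place of growth conditions.

\begin{proposition}\label{p:coer}
For every $\varepsilon>0$, there exist $N\geq1$ and $C\geq0$ such that
\begin{equation}\label{e:coer}
\big(\forall z\in Q\big)\big(\forall (X,Y)\in\Gamma(z)\big)\quad
|X|+|b|+a_+\leq\varepsilon\,(X\cdot Y+|a|)+C.
\end{equation}
Moreover, \eqref{e:coer} holds with the same $C$ for every admissible
Hamiltonian that agrees with $H$ for $m\leq N$.
\end{proposition}

\begin{proof}
Let $(X,Y)\in\Gamma(z)$, and set $E=X\cdot Y+|a|$. Fix $R\geq1$, and choose
$N\geq R$ such that $\sup_zH(z,N,0)\leq-R$. Below, $C_R$ denotes constants that
depend only on $R$ and on the restriction of $H$ to $m\leq N$.

We use two kinds of points $(X',Y')\in\Gamma_0(z)$ of norm at most $C_R$. First,
we may prescribe $m'=1$ and any $b'$ with $|b'|\leq R$, by (H2) and convexity.
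Second, we may prescribe $m'\in\{1,R\}$ and any $w'$ with $|w'|\leq R$. To see
this, let $p'$ minimize $m'H(z,m',p')+w'\cdot p'$. The minimum is nonpositive,
so $|p'|\leq C_R$ by (H3). For all these points,
\begin{equation}\label{e:test}
X\cdot Y'+X'\cdot Y\leq X\cdot Y+C_R.
\end{equation}

If $m\geq N$, then \eqref{e:ell} gives $Rm\leq X\cdot Y$. Hence, in all cases,
\begin{equation}\label{e:c1}
Rm\leq E+C_R.
\end{equation}

We turn to $w$. If $m\geq1$, then convexity gives, for every $q\in\RR^d$,
\[
X\cdot Y\geq-q\cdot w-mH(z,m,q)\geq-q\cdot w-mH(z,1,q).
\]
Taking $q=-R\hat w$, we obtain $R|w|\leq E+C_Rm$. If $m<1$, then \eqref{e:test}
with $m'=1$ and $b'=R\hat w$ gives $R|w|\leq E+C_R(1+|b|)$. In this case
$|a|\geq H(z,1,-b)$, by Proposition~\ref{p:Gamma}(i)\&(iv). By (H2) and (H3),
the term $C_R|b|$ is thus at most $|a|$ plus a constant. Altogether,
\begin{equation}\label{e:c2}
R|w|\leq2E+C_R(1+m).
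\end{equation}

Finally, \eqref{e:test} with $X'=(1,R\hat b)$ and with $X'=(R,0)$ gives
\begin{equation}\label{e:c3}
R|b|\leq E+C_R(1+|X|)\quad\text{and}\quad Ra_+\leq E+C_R(1+|X|).
\end{equation}
Now apply \eqref{e:c3}, \eqref{e:c2}, and \eqref{e:c1} in this order, each with
a sufficiently large value of $R$. This yields \eqref{e:coer}. The constants
involve $H$ only for $m$ up to the largest of the three values of $N$.
\end{proof}

Set $V=\menge{\phi\in H^1(Q)}{\phi(T)=0}$. This is a Hilbert space with norm
$\|\nabla\phi\|_{L^2}$.

\begin{proposition}\label{p:reg}
Let $0<\lambda\leq1$. Then there exist $u\in g+V$ and $X,Y\in L^2(Q;\RR^{1+d})$
such that $(X,Y)\in\Gamma(z)$ almost everywhere,
\begin{equation}\label{e:reg}
-\nabla u=Y+\lambda X,\qquad\text{and}\qquad
(\forall\phi\in V)\quad-\int(X+\lambda Y)\cdot\nabla\phi=\int_{\TT^d}m_0\,\phi(0).
\end{equation}
Furthermore, $u\geq\min g$ and
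\begin{equation}\label{e:energy}
\int\big(X\cdot Y+\lambda|X|^2+\lambda|Y|^2\big)+\int(w+\lambda b)\cdot Dg
\leq\int_{\TT^d}m_0\,(u(0)-g).
\end{equation}
\end{proposition}

\begin{proof}
By Fact~\ref{f:Minty}, every $\zeta\in\RR^{1+d}$ can be written uniquely as
$Y+\lambda X$ with $(X,Y)\in\Gamma(z)$. Set $B(z,\zeta)=X+\lambda Y$, so that
$B(z,0)=0$. The supremum in \eqref{e:F} may be restricted to rational parameters
$(m',p')$. Hence $\Gamma$ has a measurable graph, and $X$, $Y$, and $B$ are
measurable in $z$ by the projection theorem \cite[Theorem~III.23]{CV}.

For differences $\Delta$ between two points of $\Gamma(z)$,
\begin{equation}\label{e:strong}
\Delta B\cdot\Delta\zeta
=(1+\lambda^2)\,\Delta X\cdot\Delta Y+\lambda\big(|\Delta X|^2+|\Delta Y|^2\big)
\geq\tfrac{\lambda}{2}\max\big\{|\Delta\zeta|^2,|\Delta B|^2\big\}.
\end{equation}
Thus $B(z,\cdot)$ is strongly monotone and Lipschitz, uniformly in $z$. The
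Browder--Minty theorem in $V$ provides $u\in g+V$ such that
$-\int B(z,-\nabla u)\cdot\nabla\phi=\int_{\TT^d}m_0\phi(0)$ for all $\phi\in V$.
This is \eqref{e:reg}, and $X,Y\in L^2$ by \eqref{e:strong}.

For $\phi=\min\{u-\min g,0\}\in V$, we obtain
$\frac\lambda2\int|\nabla\phi|^2\leq\int_{\TT^d}m_0\phi(0)\leq0$. Hence
$u\geq\min g$. The choice $\phi=u-g$ gives \eqref{e:energy}.
\end{proof}

\section{Existence}\label{s:exist}

We come to the main result. The approximating Hamiltonians are allowed to vary,
because this will be needed in Section~\ref{s:two}. For existence alone, one may
take $H_n=H$.

\begin{theorem}[existence]\label{t:exist}
For every admissible Hamiltonian $H$, system \eqref{e:mfg} has a weak solution.

More precisely, let $H_n$ be admissible Hamiltonians that agree with $H$ for
$m\leq n$, and let $\lambda_n\to0$ in $\left]0,1\right]$. Let $(u_n,X_n,Y_n)$ be
given by Proposition~\ref{p:reg} for $H_n$ and $\lambda_n$. Then
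\begin{equation}\label{e:bound}
\sup_n\int\big(X_n\cdot Y_n+|a_n|+\lambda_n|X_n|^2+\lambda_n|Y_n|^2\big)<+\infty.
\end{equation}
Along a subsequence, $u_n\to u$ in $L^1$ and $X_n\rightharpoonup X$ weakly in
$L^1$, where $(u,X)$ is a weak solution for $H$ and
\begin{equation}\label{e:lsc}
\int X\cdot Y\leq\varliminf\int X_n\cdot Y_n.
\end{equation}
\end{theorem}

\begin{proof}
Set $\ell_n=X_n\cdot Y_n\geq0$, $\widetilde X_n=X_n+\lambda_nY_n$, and
$\widetilde Y_n=Y_n+\lambda_nX_n=-\nabla u_n$. Note that
$\ell_n\leq\widetilde X_n\cdot\widetilde Y_n$. We establish four claims.

\emph{Claim~1:} \eqref{e:bound} holds, and $X_n$, $b_n$, $(a_n)_+$ are uniformly
integrable.\\
We have
\[
\min g-\max g\leq u_n(0)-g=\int_0^T(a_n+\lambda_nm_n)\,dt.
\]
Consequently,
\[
\int|a_n|\leq\int\big(2(a_n)_++m_n\big)+\max g-\min g
\]
and
\[
\int_{\TT^d}m_0(u_n(0)-g)\leq\|m_0\|_{L^\infty}\int\big((a_n)_++m_n\big).
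\]
Together with \eqref{e:energy}, this gives a constant $K$, independent of $n$,
such that
\[
\int\big(\ell_n+|a_n|+\lambda_n|X_n|^2+\lambda_n|Y_n|^2\big)
\leq K\int\big(1+|X_n|+|b_n|+(a_n)_+\big).
\]
For each $\varepsilon$, estimate \eqref{e:coer} applies to $(X_n,Y_n)$ for all
large $n$, with a constant independent of $n$. The choice $\varepsilon=1/(2K)$
gives \eqref{e:bound}. Since $\varepsilon$ can be arbitrarily small, uniform
integrability follows. This proves Claim~1.

By \eqref{e:bound}, $\widetilde X_n-X_n\to0$ and $\widetilde Y_n-Y_n\to0$ in
$L^2$. In particular, $(u_n)$ is bounded in $W^{1,1}(Q)$, and the functions
$h_n=(-\partial_tu_n)_+$ are uniformly integrable. By Fact~\ref{f:BV}(i) and the
Dunford--Pettis theorem, we may pass to a subsequence such that
\begin{itemize}
\item $u_n\to u\in BV(Q)$ in $L^1$ and almost everywhere;
\item $X_n\rightharpoonup X$, $b_n\rightharpoonup b$, and $h_n\rightharpoonup h$
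weakly in $L^1$;
\item $\ell_n$ converges weak* to a nonnegative measure $\mu$ on $Q$.
\end{itemize}
Then $Du=-b$ and $m\geq0$. Let $Y=(a,b)$ be as in Definition~\ref{d:sol}, and
let $\ell$ be the density of the absolutely continuous part of $\mu$.

\emph{Claim~2:} (S1) and (S3) hold, and
$\varlimsup\int_{\TT^d}m_0u_n(0)\leq\int_{\TT^d}m_0u(0)$.\\
Passing to the limit in \eqref{e:reg} gives (S3). Since $-\partial_tu\leq h$,
the singular part of $\partial_tu$ is nonnegative. Furthermore,
\[
u_n(0)\leq u_n(t)+\int_0^th_n\,dt'\qquad\text{and}\qquad
u_n(t)\leq g+\int_t^Th_n\,dt'.
\]
Average the first inequality over $t\in\left]0,s\right[$ and the second over
$t\in\left]T-s,T\right[$. The terms containing $h_n$ tend to $0$ in $L^1(\TT^d)$
as $s\downarrow0$, uniformly in $n$. Letting $n\to\infty$ and then
$s\downarrow0$, we obtain the two statements on traces from
Fact~\ref{f:BV}(ii). This proves Claim~2.

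\emph{Claim~3:} $F_z(X,Y)\leq\min\{X\cdot Y,\ \ell\}$ almost everywhere.\\
Fix $m'>0$ and $p'\in\RR^d$, and let $(X'(z),Y'(z))$ be the corresponding point
of $\Gamma_0(z)$. This is a bounded measurable function of $z$, and its first
component $m'$ is constant. For $n\geq m'$, we have $H_n=H$ at $m'$, and
therefore
\begin{equation}\label{e:mono}
\ell_n\geq X_n\cdot Y'+m'a_n+w'\cdot b_n-X'\cdot Y'.
\end{equation}

Fix also a Lipschitz function $\varphi$, a function $0\leq\zeta\in C_c^1(Q)$,
and $\delta>0$. Set $\eta(s)=(1-|s|/\delta)_+$ and $\theta(s)=\int_0^s\eta$, so
that $|\theta|\leq\delta$. Define
\[
\phi_n=\zeta\,\theta(u_n-\varphi),\qquad
\omega_n=\zeta\,\eta(u_n-\varphi),\qquad
\omega=\zeta\,\eta(u-\varphi).
\]
Then $\phi_n\in V$ has compact support in $Q$, and
\[
-\nabla\phi_n=\omega_n(\widetilde Y_n+\nabla\varphi)-\theta(u_n-\varphi)\nabla\zeta.
\]
Moreover, $0\leq\omega_n\leq\zeta$ and $\omega_n\to\omega$ almost everywhere. By
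Egorov's theorem, $\int\omega_nv_n\to\int\omega v$ whenever
$v_n\rightharpoonup v$ weakly in $L^1$. In what follows, $C$ is independent of
$n$ and $\delta$.

Testing \eqref{e:reg} with $\phi_n$ gives
$\int\omega_n\widetilde X_n\cdot(\widetilde Y_n+\nabla\varphi)\leq C\delta$.
Since $0\leq\ell_n\leq\widetilde X_n\cdot\widetilde Y_n$, we deduce that
\begin{equation}\label{e:upper}
\varlimsup\int\omega_n\ell_n\leq
\min\Big\{-\int\omega\,X\cdot\nabla\varphi+C\delta,\ \int\zeta\,d\mu\Big\}.
\end{equation}
For a lower bound we must deal with $a_n$, which need not converge weakly in
$L^1$. The identity $\int\partial_t\phi_n=0$ gives
\[
\Big|\int\omega_n(a_n+\lambda_nm_n+\partial_t\varphi)\Big|\leq C\delta.
\]
Since $m'$ is constant, this and \eqref{e:mono} imply
\begin{equation}\label{e:lower}
\varliminf\int\omega_n\ell_n\geq
\int\omega\,\big(X\cdot Y'-m'\partial_t\varphi+w'\cdot b-X'\cdot Y'\big)-C\delta.
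\end{equation}

Now let $\varphi$ be one of the functions of Fact~\ref{f:BV}(iii), and set
$A=\{u=\varphi\}$. As $\delta\downarrow0$, the function $\omega$ decreases to
$\zeta 1_A$, and $-\nabla\varphi=Y$ almost everywhere on $A$. Hence
\eqref{e:upper} and \eqref{e:lower} give
\[
\int_A\zeta\,\big(X\cdot Y'+X'\cdot Y-X'\cdot Y'\big)
\leq\min\Big\{\int_A\zeta\,X\cdot Y,\ \int\zeta\,d\mu\Big\}.
\]
Because $\zeta$ is arbitrary,
$X\cdot Y'+X'\cdot Y-X'\cdot Y'\leq\min\{X\cdot Y,\ell\}$ almost everywhere on
$A$. Countably many sets $A$ cover almost all of $Q$. Taking the supremum over
rational $(m',p')$, we obtain Claim~3.

\emph{Claim~4:} (S2), \eqref{e:lsc}, and (S4) hold.\\
Claim~3 and $m\geq0$ give (S2). By Proposition~\ref{p:Gamma}(ii)\&(iii) and
Claim~3,
\[
0\leq X\cdot Y\leq F_z(X,Y)\leq\ell.
\]
Thus $\int X\cdot Y\leq\mu(Q)\leq\varliminf\int\ell_n$, which is \eqref{e:lsc}.
Finally, (S4) follows from \eqref{e:lsc}, \eqref{e:energy}, and Claim~2.

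Claims~2 and~4 show that $(u,X)$ is a weak solution.
\end{proof}

\section{Uniqueness}\label{s:unique}

The uniqueness argument of Lasry and Lions pairs the density of one solution
with the value function of another. For weak solutions, these products need not
be integrable. The following condition controls their sum from above, which is
all that is needed.

\begin{definition}
We say that $H$ is \emph{comparable in space} if there exists $K>0$ such that
\begin{equation}\label{e:U}
X\cdot Y'+X'\cdot Y\leq K\big(1+X\cdot Y+|a|+X'\cdot Y'+|a'|\big)
\end{equation}
whenever $(X,Y)\in\Gamma(t,x)$, $(X',Y')\in\Gamma(t,y)$, and
$\operatorname{dist}(x,y)\leq1/K$.
\end{definition}

\begin{theorem}[uniqueness]\label{t:unique}
Let $(u_1,X_1)$ and $(u_2,X_2)$ be weak solutions. Suppose that $H$ is
comparable in space, or that $X_2$ and $Y_2$ are essentially bounded. Then the
following hold.
\begin{enumerate}
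\item Both solutions satisfy {\rm(S4)} with equality.
\item $(X_1-X_2)\cdot(Y_1-Y_2)=0$ almost everywhere.
\item If $H$ is strictly monotone, then $m_1=m_2$ almost everywhere, and
$(X_1,Y_1)=(X_2,Y_2)$ almost everywhere on $\{m_1>0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $E_i=1+X_i\cdot Y_i+|a_i|\in L^1(Q)$. Under either hypothesis, there is a
constant $K$ such that
\begin{equation}\label{e:cross}
X_1(t,x)\cdot Y_2(t,y)+X_2(t,y)\cdot Y_1(t,x)\leq K\big(E_1(t,x)+E_2(t,y)\big)
\end{equation}
for almost all $(t,x,y)$ with $\operatorname{dist}(x,y)\leq1/K$. In the second
case, this follows from Proposition~\ref{p:coer}. Set
\[
I_{ij}=\int_{\TT^d}m_0(u_j(0)-g)-\int w_i\cdot Dg,
\]
and observe that $I_{12}+I_{21}=I_{11}+I_{22}$. Let $\rho_\varepsilon$ be a
standard even mollifier in $x$.

By (S3), the function $\nu=\rho_\varepsilon*m_i\geq0$ satisfies
\[
\nu(t)=\rho_\varepsilon*m_0-\int_0^t\dive(\rho_\varepsilon*w_i)\,dt'.
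\]
Thus $\nu\in W^{1,1}(0,T;C(\TT^d))$. By Fact~\ref{f:BV}(ii) and approximation in
this space, we may integrate $\partial_t(u_j-g)$ by parts against $\nu$. Using
(S1), we obtain
\begin{align*}
\int_{\TT^d}\nu(0)(u_j(0)-g)
&\leq\int\nu a_j+\int(u_j-g)\dive(\rho_\varepsilon*w_i)\\
&=\int_0^T\!\!\int_{\TT^d}(\rho_\varepsilon*X_i)\cdot Y_j\,dx\,dt
+\int(\rho_\varepsilon*w_i)\cdot Dg.
\end{align*}
This computation also shows that the inner integral is an integrable function
of $t$. Since $m_0$ and $Dg$ are bounded, it follows that
\begin{equation}\label{e:Iij}
\varliminf_{\varepsilon\downarrow0}
\int_0^T\!\!\int_{\TT^d}(\rho_\varepsilon*X_i)\cdot Y_j\,dx\,dt\geq I_{ij}.
\end{equation}

For small $\varepsilon$, \eqref{e:cross} shows that
\[
G_\varepsilon=K(E_1+\rho_\varepsilon*E_2)
-X_1\cdot(\rho_\varepsilon*Y_2)-(\rho_\varepsilon*X_2)\cdot Y_1\geq0.
\]
As $\varepsilon\downarrow0$, we have
$G_\varepsilon\to K(E_1+E_2)-X_1\cdot Y_2-X_2\cdot Y_1$ almost everywhere. On
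the other hand, Tonelli's theorem, the evenness of $\rho_\varepsilon$, and
\eqref{e:Iij} give
\[
\varlimsup\int G_\varepsilon\leq K\int(E_1+E_2)-I_{12}-I_{21}.
\]
By Fatou's lemma and (S4),
\begin{equation}\label{e:chain}
\int(X_1\cdot Y_2+X_2\cdot Y_1)\geq I_{11}+I_{22}
\geq\int(X_1\cdot Y_1+X_2\cdot Y_2).
\end{equation}
Since $\Gamma(z)$ is monotone, the integrand on the left is pointwise at most
the one on the right. Hence equality holds throughout, which proves (i) and
(ii).

(iii): Consider $z$ at which (S2) and (ii) hold and $m_1+m_2>0$. By (ii), the
function $X\cdot Y$ is affine on the segment from $(X_1,Y_1)$ to $(X_2,Y_2)$.
Since $F_z$ is convex, the segment lies in $\Gamma(z)$. Its interior points have
$m>0$, so they lie in $\Gamma_0(z)$, and any two of them give equality in (H1).
By strict monotonicity, the segment is a single point.
\end{proof}

\begin{example}
An admissible Hamiltonian of either of the following forms is comparable in
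space.
\begin{enumerate}
\item $H_0(t,m,p)+W(t,x)$, where $W$ is bounded and $H_0$ has arbitrary growth.
\item $\alpha(z)|p|^r-\beta(z)m^{q-1}$, where $r,q>1$ and $\alpha,\beta$ are
measurable functions lying between positive constants.
\end{enumerate}
\end{example}

\begin{proof}
(i): The sets $\Gamma(t,x)$ and $\Gamma(t,y)$ differ by a translation of size at
most $2\sup|W|$ in the variable $a$. By monotonicity,
\[
X\cdot Y'+X'\cdot Y\leq X\cdot Y+X'\cdot Y'+2\sup|W|\,(m+m').
\]
Now apply Proposition~\ref{p:coer}.

(ii): By Proposition~\ref{p:Gamma}, $X\cdot Y=(r-1)\alpha m|b|^r+\beta m^q$ on
$\Gamma(z)$. The same proposition and Young's inequality give
\[
X\cdot Y'\leq m\big(Cm'^{\,q-1}-|b'|^r/C\big)+Cm|b|^{r-1}|b'|
\leq C'\big(m|b|^r+m^q+m'^{\,q}\big).
\]
The term $X'\cdot Y$ is estimated in the same way.
\end{proof}

\section{Nonuniqueness for a Double Phase Coupling}\label{s:two}

We finish by showing that strict monotonicity does not suffice in
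Theorem~\ref{t:unique}. In this section, $d=1$, $T=2$, $m_0=1$, and $g=0$. We
identify $\TT$ with $\left[-\frac12,\frac12\right]$ and set
\begin{equation}\label{e:data}
\tau=t-1,\qquad\xi=2|x|,\qquad c(z)=(\xi^3-\tau^2)_+,\qquad
f(z,m)=m+\kappa\,c(z)\,m^{11},
\end{equation}
where $\kappa\geq1$. The expensive region $\{c>0\}$ separates past from future,
except that it is pinched at the point $\tau=x=0$. In one solution, part of the
population passes through this point. In the other, none of it does.

The Hamiltonians used below have the form $\frac12p^2-\tilde f(z,m)$, where
$\tilde f$ is continuous, $\tilde f\geq m$, $\tilde f(z,0)=0$, and $\tilde f$ is
strictly increasing in $m$. They are admissible and strictly monotone, because
the left side of (H1) equals
$(m-m')(\tilde f(z,m)-\tilde f(z,m'))+\frac12(m+m')(p-p')^2$. By
Proposition~\ref{p:Gamma}, the points of $\Gamma(z)$ satisfy
\begin{equation}\label{e:sep}
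w=mb,\qquad a\leq\tilde f(z,m)-\tfrac12b^2,\qquad
X\cdot Y=\tfrac12mb^2+m\tilde f(z,m).
\end{equation}

To measure the mass that avoids the pinch, set
$\Theta(s)=\min\{1,(\frac12-s)_+\}$ and
\[
\chi=\Theta\big(\tau/\xi^{3/2}\big),\qquad
S_\rho=\menge{z\in Q}{|\tau|<\tfrac12\xi^{3/2},\ \xi<\rho},\qquad
P(X)=-\int_{S_1}X\cdot\nabla\chi.
\]

\begin{proposition}\label{p:wall}
There is an absolute constant $C$ such that, for $0<\rho\leq1$ and all
measurable $m\geq0$ and $b$,
\[
\int_{S_\rho}\big(m|\partial_t\chi|+m|b||\partial_x\chi|\big)
\leq M+\tfrac32\Big(M\int mb^2\Big)^{1/2},
\quad\text{where}\quad
M=C\rho^{1/24}\Big(\int c\,m^{12}\Big)^{1/12}.
\]
\end{proposition}

\begin{proof}
On $S_1$, we have $|\partial_t\chi|=\xi^{-3/2}\leq\xi^{-2}$,
$|\partial_x\chi|\leq\frac32\xi^{-1}$, and $c\geq\frac34\xi^3$. By the
Cauchy--Schwarz inequality, it suffices to show that
$\int_{S_\rho}m\xi^{-2}\leq M$. Write
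$m\xi^{-2}=(\xi^3m^{12})^{1/12}\xi^{-9/4}$, and apply H\"older's inequality
together with
\[
\int_{S_\rho}\xi^{-27/11}=\int_0^\rho\xi^{-21/22}\,d\xi=22\rho^{1/22}.\qedhere
\]
\end{proof}

\begin{theorem}[nonuniqueness]\label{t:two}
Let $H=\frac12p^2-f(z,m)$, with $f$ as in \eqref{e:data}. If $\kappa$ is
sufficiently large, then \eqref{e:mfg} has two weak solutions with different
densities.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{t:exist} to two sequences $H_n=\frac12p^2-f_n$.

\emph{Claim~1:} For large $\kappa$, there is a weak solution with $P(X)<1$.\\
Take $f_n=m+\kappa c\min\{m,n\}^{11}$. Choose
$\varepsilon_n\in\left]0,1\right]$ with $2\kappa n^{11}\varepsilon_n^2\leq1$,
and define
\[
\sigma(t)=\tfrac12\max\{|\tau|,\varepsilon_n\}^{2/3},\qquad
\bar m=\frac{1_{\{|x|<\sigma\}}}{2\sigma},\qquad
\bar v=\frac{x\sigma'}{\sigma},\qquad
\bar X_n=\bar m\,(1,\bar v).
\]
The field $\bar X_n$ is bounded and satisfies (S3), because it describes the
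dilation of the uniform density by the factor $2\sigma(t)$. By density, (S3)
holds for $\bar X_n$ and all $\phi\in V$. Since $c\leq\varepsilon_n^2$ on the
support of $\bar m$, direct integration gives
\[
\int\bar m^2\leq6,\qquad\int\bar m\bar v^2\leq1,\qquad
\kappa n^{11}\int c\,\bar m\leq1.
\]
Choose $\lambda_n\leq1/n$ with $\lambda_n\int|\bar X_n|^2\leq1$. By
\eqref{e:sep}, $\bar X_n\cdot Y_n\leq\bar m\big(f_n(z,m_n)+\frac12\bar v^2\big)$.
Using \eqref{e:energy}, and then (S3) for $\bar X_n$ with $\phi=u_n$, we find
\[
\int\big(X_n\cdot Y_n+\lambda_n|X_n|^2\big)\leq\int_{\TT}u_n(0)
=\int\bar X_n\cdot(Y_n+\lambda_nX_n)
\leq5+\tfrac12\int\big(m_n^2+\lambda_n|X_n|^2\big).
\]
Since $m_n^2\leq X_n\cdot Y_n$, it follows that $\int X_n\cdot Y_n\leq10$. By
\eqref{e:lsc} and \eqref{e:sep}, the limiting weak solution satisfies
$\int mb^2\leq20$ and $\int c\,m^{12}\leq10/\kappa$. Proposition~\ref{p:wall}
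now gives $|P(X)|\leq C'\kappa^{-1/24}$ with an absolute constant $C'$. This
proves Claim~1.

\emph{Claim~2:} For every $\kappa$, there is a weak solution with $P(X)=1$.\\
Take $f_n=f+(m-n)_+^{11}$ and $\rho_n=n^{-2}$, and set
\[
\chi_n=\Theta\big(\tau/\max\{\xi,\rho_n\}^{3/2}\big).
\]
This function is Lipschitz, with $\chi_n(0)=1$ and $\chi_n(2)=0$. Choose
$\lambda_n\leq1/n$ with $\lambda_n\int|\nabla\chi_n|^2\leq1/n$. By
\eqref{e:bound} and \eqref{e:sep},
\begin{equation}\label{e:Hbound}
\sup_n\int\big(m_nb_n^2+c\,m_n^{12}+(m_n-n)_+^{12}+\lambda_n|Y_n|^2\big)<+\infty.
\end{equation}
In particular, $\lambda_n\int Y_n\cdot\nabla\chi_n\to0$. Testing \eqref{e:reg}
with $\chi_n$ therefore gives
\[
1+o(1)=-\int X_n\cdot\nabla\chi_n
=-\int_{S_1\smallsetminus S_{\rho_n}}X_n\cdot\nabla\chi
+\rho_n^{-3/2}\int_{R_n}m_n,
\]
where $R_n=\{\xi<\rho_n,\ |\tau|<\frac12\rho_n^{3/2}\}$ has measure
$\rho_n^{5/2}$. By \eqref{e:Hbound} and H\"older's inequality, the last term is
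at most $n\rho_n+O(\rho_n^{19/24})$, which tends to $0$.

By Proposition~\ref{p:wall}, \eqref{e:Hbound}, and \eqref{e:lsc}, the integrals
of $|X_n\cdot\nabla\chi|$ and of $|X\cdot\nabla\chi|$ over $S_\rho$ tend to $0$
with $\rho$, uniformly in $n$. On $S_1\smallsetminus S_\rho$, the gradient
$\nabla\chi$ is bounded and $X_n\rightharpoonup X$. Hence $P(X)=1$, which proves
Claim~2.

Let $X_1$ and $X_2$ be given by Claims~1 and~2, and suppose that $m_1=m_2$. Then
(S3) shows that $w_1-w_2$ depends only on $t$. The function
$(w_1-w_2)\partial_x\chi$ is integrable by Proposition~\ref{p:wall}, and
$\int_\TT\partial_x\chi\,dx=0$ for $t\neq1$. Since $\nabla\chi=0$ almost
everywhere outside $S_1$, Fubini's theorem gives $P(X_1)=P(X_2)$. This is a
contradiction.
\end{proof}

\begin{remark}
We close with three observations.
\begin{enumerate}
\item Periodicity plays no role in Sections~\ref{s:aux} and~\ref{s:exist}.
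Theorem~\ref{t:exist} therefore holds on every bounded Lipschitz domain in place
of $\TT^d$. Condition (S3) then includes the no-flux boundary condition.
\item Outside the setting of Theorem~\ref{t:unique}, we do not know whether some
weak solution satisfies (S4) with equality, and we make no such claim for the
two solutions of Theorem~\ref{t:two}. Both of them are, however, limits of
regularized problems whose Hamiltonians agree with $H$ on larger and larger
ranges of $m$. No notion of solution that admits all such limits can be unique.
\item Condition (H4) excludes couplings that are bounded above, and couplings
such as $\log m$ that are unbounded below. These cases are not treated here.
\end{enumerate}
\end{remark}

\end{document}
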